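\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,tikz,float,hyperref}
\usetikzlibrary{shapes}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of a result in asymmetric Euclidean Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short elementary proof is given of the theorem of Arman and Tsaturian that every red-blue colouring of three-dimensional Euclidean space has two red points at distance one or six blue points equally spaced on a line with step one.
\end{abstract}

\section{Introduction}
Euclidean Ramsey theory, founded by Erd\H os, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{erdos1,erdos2}, studies the configurations that no colouring of the Euclidean space $\mathbb{E}^n$ can avoid. In its asymmetric version each colour has its own configuration. One writes
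$$\mathbb{E}^n\rightarrow (F_1,F_2)$$
if every red-blue colouring of $\mathbb{E}^n$ has a red congruent copy of $F_1$ or a blue congruent copy of $F_2$. Write $\ell_m$ for $m$ points equally spaced on a line with step $1$. The following are known by elementary arguments:
\begin{itemize}
\item $\mathbb{E}^2\rightarrow(\ell_2,\ell_4)$ (Erd\H os et al.~\cite{erdos2}) and $\mathbb{E}^2\rightarrow(\ell_2,\ell_5)$ (Tsaturian~\cite{tsaturian});
\item $\mathbb{E}^3\rightarrow(\ell_2,\ell_6)$ (Arman and Tsaturian~\cite{at1});
\item $\mathbb{E}^k\rightarrow(\ell_2,\ell_{k+3})$ for $k\geq4$ (Arman and Tsaturian~\cite{at2}), by a method that does not cover $k=3$.
\end{itemize}
The proof of $\mathbb{E}^3\rightarrow(\ell_2,\ell_6)$ in~\cite{at1} has seven lemmas. It finds a blue $\ell_5$, rules out blue disks of radius $\sqrt3$, excludes the red distances $2$, $4$ and $3$ one after another, and ends by analysing colourings of the triangular lattice.

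Two stronger results were obtained recently by analytic methods. Hoff, Hu and Liu~\cite{hhl} proved $\mathbb{E}^2\rightarrow(\ell_2,\ell_7)$. Koshelev, Kupavskii and Voronov~\cite{kkv} proved that the chromatic number of $\mathbb{E}^3$ is at least $7$, which gives $\mathbb{E}^3\rightarrow(\ell_2,\ell_6)$ by an observation of Szlam~\cite{szlam}. Both papers use Fourier analysis of invariant random colourings and a rigidity theorem from OpenAI's work on the chromatic number of the plane~\cite{openai}.

This note gives a self-contained proof of $\mathbb{E}^3\rightarrow(\ell_2,\ell_6)$ in three short steps. The new step is the first one, in which two crossing copies of $\ell_6$ exclude a single \emph{large} red distance, $18/\sqrt{35}$. The second step, an argument taken from~\cite{at2}, finds two red points at distance $2$, $3$ or $4$. The third treats these three distances together: the two red points and one more force a blue $\ell_6$, two points each. Neither blue disks, nor the lattice, nor a preliminary result on $\ell_5$ is needed.

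\section{Existence of a blue $\ell_6$}

\begin{theorem}\label{thm:main}
Every red-blue colouring of $\mathbb{E}^3$ contains a red $\ell_2$ or a blue $\ell_6$.
\end{theorem}

The proof is by contradiction and uses two lemmas. Note that if there is no red $\ell_2$, then every circle of radius greater than $\frac12$ has a blue point, since it has a chord of length $1$.

\begin{lemma}\label{l:large}
If a red-blue colouring of $\mathbb{E}^3$ has no red $\ell_2$ and no blue $\ell_6$, then no two red points are at distance $r=18/\sqrt{35}$.
\end{lemma}
\begin{proof}
Suppose that $A$ and $B$ are red and $|AB|=r$. The points at distance $\sqrt3$ from both $A$ and $B$ form a circle of radius $h=\sqrt{24/35}>\frac12$, so one of them, $O$, is blue. Take coordinates with origin $O$ in which
$$A=\Big(-\frac{9}{\sqrt{35}},0,h\Big),\qquad B=\Big(\frac{9}{\sqrt{35}},0,h\Big),$$
and consider the unit vectors $u=\big(\frac{\sqrt{35}}{6},\frac16,0\big)$ and $v=\big(\frac{\sqrt{35}}{6},-\frac16,0\big)$ (see Figure~\ref{fig:1}). Since $B\cdot u=-A\cdot u=\frac32$,
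$$|B-ku|^2=|A+ku|^2=3-3k+k^2=1\qquad\text{for } k=1,2.$$
Hence $-2u,-u,O,u,2u$ are all blue, and so $3u$ is red. By symmetry $3v$ is red as well. But $|3u-3v|=1$, a contradiction.
\end{proof}

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=2]
\draw (-1.972,-0.333)--(2.958,0.5);
\draw (-1.972,0.333)--(2.958,-0.5);
\draw[dashed] (2.958,0.5)--(2.958,-0.5);
\foreach \k in {1,2}{
  \draw[dashed] (1.521,0)--({0.986*\k},{0.1667*\k});
  \draw[dashed] (1.521,0)--({0.986*\k},{-0.1667*\k});
  \draw[dashed] (-1.521,0)--({-0.986*\k},{0.1667*\k});
  \draw[dashed] (-1.521,0)--({-0.986*\k},{-0.1667*\k});
}
\foreach \k in {-2,-1,0,1,2}{
  \fill[blue] ({0.986*\k},{0.1667*\k}) circle (1.1pt);
  \fill[blue] ({0.986*\k},{-0.1667*\k}) circle (1.1pt);
}
\node[diamond,scale=0.5,fill=red] at (-1.521,0) {};
\node[diamond,scale=0.5,fill=red] at (1.521,0) {};
\node[diamond,scale=0.5,fill=red] at (2.958,0.5) {};
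\node[diamond,scale=0.5,fill=red] at (2.958,-0.5) {};
\node[left] at (-1.6,0) {$A$};
\node[right] at (1.6,0) {$B$};
\node[above] at (0,0.04) {$O$};
\node[above] at (0.986,0.2) {$u$};
\node[below] at (0.986,-0.2) {$v$};
\node[above] at (1.972,0.37) {$2u$};
\node[below] at (1.972,-0.37) {$2v$};
\node[above] at (2.958,0.55) {$3u$};
\node[below] at (2.958,-0.55) {$3v$};
\end{tikzpicture}
\end{center}
\caption{The view from above; $A$ and $B$ lie at height $h$. Diamonds are red, dots are blue, and dashed segments have length $1$ in space.}\label{fig:1}
\end{figure}

\begin{lemma}\label{l:234}
If a red-blue colouring of $\mathbb{E}^3$ has no red $\ell_2$ and no blue $\ell_6$, then some two red points are at distance $2$, $3$ or $4$.
\end{lemma}
\begin{proof}
Suppose not, and place the origin at a red point. For every unit vector $u$ the points $u,2u,3u,4u$ are blue, so $5u$ or $6u$ is red. Choose $u$ with $6u$ blue; then $5u$ is red. For every unit vector $v$ with $|u-v|=\frac15$, the point $5v$ is at distance $1$ from $5u$ and is therefore blue, so $6v$ is red. These points $6v$ form a red circle of radius $\frac{3\sqrt{99}}{25}>\frac12$, a contradiction.
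\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that some colouring has no red $\ell_2$ and no blue $\ell_6$. By Lemma~\ref{l:234}, in suitable coordinates with origin $O$, the points $A=(-\frac d2,0,0)$ and $B=(\frac d2,0,0)$ are red for some $d\in\{2,3,4\}$. Let $L=\{\pm\frac12,\pm\frac32,\pm\frac52\}$. The points $(0,y,0)$ with $y\in L$ form an $\ell_6$, so one of them, $X$, is red.

Split $L$ into three pairs $-\frac d2\pm s$, $\frac d2\pm s$ and $\pm t$ as follows:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|c|c|c}
d & s & t & -\frac d2\pm s & \frac d2\pm s & \pm t\\ \hline
2 & \frac32 & \frac32 & -\frac52,\ \frac12 & -\frac12,\ \frac52 & \pm\frac32\\
3 & 1 & \frac32 & -\frac52,\ -\frac12 & \frac12,\ \frac52 & \pm\frac32\\
4 & \frac12 & \frac12 & -\frac52,\ -\frac32 & \frac32,\ \frac52 & \pm\frac12
\end{array}
$$
With $r=18/\sqrt{35}$, put $a=\sqrt{r^2-s^2}$ and $b=\sqrt{r^2-t^2}$. Since $r>3$ and $s,t\leq\frac32$, both $a$ and $b$ lie between $r-\frac12$ and $r$. Thus
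$$|a-b|<\tfrac12\leq|OX|\leq\tfrac52<a+b,$$
so the plane $x=0$ contains a point $Y=(0,y_0,z_0)$ with $|YO|=a$ and $|YX|=b$.

The six points $(x,y_0,z_0)$ with $x\in L$ form an $\ell_6$. By Pythagoras' theorem, the two with $x=-\frac d2\pm s$ are at distance $r$ from $A$, the two with $x=\frac d2\pm s$ are at distance $r$ from $B$, and the two with $x=\pm t$ are at distance $r$ from $X$. By Lemma~\ref{l:large} all six are blue, a contradiction.
\end{proof}

\section{Acknowledgements}
Two ideas used here are due to Arman and Tsaturian. The proof of Lemma~\ref{l:234} is the closing argument of~\cite[Theorem~2.1]{at2}, applied in dimension three. The line parallel to $AB$, two of whose points are controlled by a third point $X$, appears in Lemmas 3.3--3.5 of the arXiv version of~\cite{at1}, where it is used to sweep out blue disks. Hinging two copies of a configuration so that their tips are at distance $1$, as in Lemma~\ref{l:large}, is the classical device of the Moser spindle~\cite{moser}.

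\end{document}
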